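\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Imbedded Singular Continuous Spectrum]
{A Short Proof of Kiselev's Theorem on Imbedded Singular Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev proved that for every positive function $h$ tending to infinity, some
Schr\"odinger operator with $|V(x)|\le h(x)/(1+x)$ has imbedded singular
continuous spectrum. We give a short, self-contained proof, valid for every
boundary condition. The potential comes from a single application of the
Gelfand--Levitan formula to a thin Cantor measure, and a vector in the singular
continuous subspace is written down explicitly. No induction or limit of
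potentials is needed. We also check directly that the wave operators exist and
are not asymptotically complete.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider on $L^2(0,\infty)$ the Schr\"odinger operator
\begin{equation}\label{so}
H_V=-\frac{d^2}{dx^2}+V(x),
\end{equation}
where $V$ is real and bounded. Its domain consists of the functions $y$ in the
Sobolev space $H^2(0,\infty)$ for which
\begin{equation}\label{bc}
\beta y(0)=\alpha y'(0).
\end{equation}
The real numbers $\alpha,\beta$, with $\alpha^2+\beta^2=1$, are arbitrary and
will stay fixed.

An integrable potential leaves the spectrum on $(0,\infty)$ purely absolutely
continuous. This fails at the Coulomb rate: von Neumann and Wigner \cite{WvN}
found a potential of size $O(1/x)$ with a positive eigenvalue. If $x|V(x)|$ is
allowed to grow, however slowly, the eigenvalues can be dense in $(0,\infty)$,
as shown by Naboko \cite{Nab} and Simon \cite{Sim1}. Yet by a theorem of Deift
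and Killip \cite{DK}, the absolutely continuous spectrum is $[0,\infty)$ for
all $V\in L^2$.

Simon \cite{Sim2} asked whether singular continuous spectrum can occur when
$V$ decays like a power $x^{-\gamma}$ with $\gamma>1/2$. Inverse spectral
methods produce such spectrum under integral conditions on $V^2$; see Denisov
\cite{Den}, Denisov and Kupin \cite{DenKu}, and Killip and Simon \cite{KS}.
Kiselev \cite{Kis} answered Simon's question with the pointwise bound of
Theorem~\ref{main} below. The published version of his paper also shows that
$V=O(1/x)$ excludes singular continuous spectrum, so the bound is sharp. His
proof builds potentials with $2^n$ eigenvalues and splits every eigenvalue in
two at each step. To keep mass from being lost in the limit, he finds the norms
of the eigenfunctions with asymptotically exact constants, through a delicate
analysis of a nonlinear system for the Pr\"ufer variables. We know of no other
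proof. This is the argument outlined in the survey \cite{DenKis} and adapted to
manifolds in \cite{JL}.

Kiselev's examples also matter for scattering theory. The wave operators are
the strong limits
\begin{equation}\label{wo}
\Omega_\pm=\lim_{t\to\mp\infty}e^{itH_V}e^{-itH_0}
\end{equation}
on the absolutely continuous subspace of $H_0$. Asymptotic completeness means
that the range of each, together with the eigenvectors of $H_V$, spans
$L^2(0,\infty)$. It fails whenever there is singular continuous spectrum.

Our purpose is to give simple proofs of the following two theorems from
\cite{Kis}.

\begin{theorem}\label{main}
Let $h:[0,\infty)\to(0,\infty)$ satisfy $h(x)\to\infty$ as $x\to\infty$. Then
there is a real bounded potential $V$, with
\[
|V(x)|\le\frac{h(x)}{1+x}\qquad\text{for all }x\ge0,
\]
such that $H_V$ has singular continuous spectrum in $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{asin}
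In Theorem~\ref{main} one can also arrange that the wave operators \eqref{wo}
exist. They are then not asymptotically complete, and the singular continuous
spectrum is imbedded in the absolutely continuous spectrum $[0,\infty)$.
\end{theorem}

The idea is easiest to see for the Dirichlet condition and $\inf h>0$. Take a
singular continuous probability measure $\nu$ on $[1,2]$, regard
$u(x)=\eps\sin kx$ as a vector in $L^2(d\nu(k))$, and put
\[
M(x)=I+\int_0^x u\otimes u\,ds,\qquad K=\ip{u}{M^{-1}u},\qquad V=-2K'.
\]
A few lines of algebra show that $H_V$ has singular continuous spectrum,
whichever $\nu$ we took. So no mass has to be tracked, and only the decay of
$V$ is in question. Now a sum of $N$ exponentials $e^{ikt}$ cannot concentrate
at an endpoint of a long interval, however close its frequencies are to each
other. This gives $K^2\le C_NK/x$, and then $|V(x)|\le C_N'/x$, as soon as the
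support of $\nu$ is covered by $N$ intervals of length about $x^{-2}$. For a
sufficiently thin Cantor set, $N$ grows with $x$ as slowly as we please.

The ingredients have a long history. The formula for $V$ is that of Gelfand and
Levitan \cite{GL}. For finitely many atoms it is the double commutation method
\cite{GT}, a standard source of positive eigenvalues; see \cite{RUU} for a
direct treatment. Versions based on operator identities, and versions for
general measures, appear in \cite{Sak} and \cite{Ryb}. Lemma~\ref{endpoint} is
a crude relative of the inequalities of Tur\'an--Nazarov and Markov--Nikolskii
type for exponential sums \cite{Naz,Erd}. From \cite{Kis} we keep the plan of
letting a Cantor set branch only when $h$ has become large enough. What appears
to be new is the bound on the Gelfand--Levitan potential by a covering number
alone (Lemma~\ref{decay}). None of the cited results is used in the proofs.

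Theorem~\ref{main} is proved in Sections~\ref{commutation}--\ref{sc}, and
Theorem~\ref{asin} in Section~\ref{iwo}.

\section{A Commutation Lemma}\label{commutation}

Let $\nu$ be a Borel probability measure with support $E\subset[1,2]$. Let
$\HH$ be the real Hilbert space $L^2(d\nu(k))$, with inner product
$\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$, and let $\Lambda$ be the bounded
operator of multiplication by $k^2$. We write $a\otimes b$ for the operator
$c\mapsto\ip{b}{c}a$, and $W[y]=y\otimes y'-y'\otimes y$ for an $\HH$-valued
function $y(x)$. Differentiation shows that
\begin{equation}\label{wr}
W[y]'=[\Lambda,y\otimes y]\qquad\text{whenever}\qquad -y''=\Lambda y.
\end{equation}
One solution of $-y''=\Lambda y$ is $\phi(x)=\phi(x,\cdot)$, where
\[
\phi(x,k)=\alpha\cos kx+\beta k^{-1}\sin kx .
\]
It obeys \eqref{bc}, and $\|\phi\|\le1$, $\|\phi'\|\le2$, $W[\phi](0)=0$.

Since $h$ need not be bounded below on compact sets, we shall make $V$ vanish
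on an initial interval $[0,L)$. Let $L\ge0$ and $0<\eps\le\frac1{8(1+L)}$, and
set
\[
P=I-\eps^2\int_0^L\phi\otimes\phi\,ds,\qquad\text{so that}\qquad
\tfrac12I\le P\le I.
\]
Let $u$ be the solution of $-u''=\Lambda u$ with
\begin{equation}\label{data}
u(L)=\eps P^{-1}\phi(L),\qquad
u'(L)=\eps P^{-1}\phi'(L)+\eps\ip{u(L)}{\phi(L)}\,u(L).
\end{equation}
Then $\|u(L)\|\le2\eps$ and $\|u'(L)\|\le4\eps+4\eps^3$. With
$p=\frac12e^{-ikL}(u(L)-iu'(L)/k)$ we therefore have
\begin{equation}\label{up}
u(x)=e^{ikx}p+e^{-ikx}\overline p,\qquad \|p\|\le4\eps\le\tfrac12 .
\end{equation}
For $x\ge L$ define
\begin{equation}\label{def}
\begin{gathered}
M(x)=P^{-1}+\int_L^x u\otimes u\,ds\ \ge\ I,\\
\psi=M^{-1}u,\qquad K=\ip{u}{\psi},\qquad V=-2K'.
\end{gathered}
\end{equation}
For $0\le x<L$ put $\psi=\eps\phi$ and $V=0$. When $L=0$ and
$(\alpha,\beta)=(0,1)$, these are the formulas of the introduction.

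\begin{lemma}[Commutation Lemma]\label{comm}
The function $\psi:[0,\infty)\to\HH$ is $C^1$, obeys \eqref{bc}, and solves
$-\psi''+V\psi=\Lambda\psi$ for $x\ne L$. Moreover,
\begin{equation}\label{bessel}
\int_0^\infty\ip{\psi(x)}{a}^2\,dx\le\|a\|^2\qquad\text{for all }a\in\HH,
\end{equation}
and for $x\ge L$,
\begin{equation}\label{Vform}
V=2K^2-4\ip{u'}{\psi},\qquad |V|\le640\,\eps^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\ge L$. Differentiating $M\psi=u$ gives
\begin{equation}\label{first}
M\psi'=u'-Ku.
\end{equation}
By \eqref{data} it follows that $\psi(L)=\eps\phi(L)$ and
$\psi'(L+)=\eps\phi'(L)$. So $\psi$ is $C^1$ and obeys \eqref{bc}. The
differential equation is clear for $x<L$.

By \eqref{wr}, $[\Lambda,P]=-\eps^2W[\phi](L)$. Hence
\[
[\Lambda,P^{-1}]=\eps^2P^{-1}W[\phi](L)P^{-1}=W[u](L),
\]
since adding a multiple of $u(L)$ to $u'(L)$ does not change $W[u](L)$. Using
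\eqref{wr} again, we get $[\Lambda,M]=W[u]$ for all $x\ge L$. Apply this
identity to $\psi$, and differentiate \eqref{first}:
\begin{align*}
M\Lambda\psi&=\Lambda u+Ku'-\ip{u'}{\psi}u,\\
M\psi''&=-\Lambda u-Ku'-\ip{u}{\psi'}u-K'u.
\end{align*}
The sum is $M(\psi''+\Lambda\psi)=-2K'u=VM\psi$, which is the required
equation.

Next, $(M^{-1})'=-\psi\otimes\psi$. Thus \eqref{bessel} follows from
\[
\int_0^x\psi\otimes\psi\,ds=(I-P)+(P-M(x)^{-1})\le I .
\]
Finally, \eqref{first} gives
$\ip{u}{\psi'}=\ip{\psi}{M\psi'}=\ip{u'}{\psi}-K^2$, which proves the identity
in \eqref{Vform}. The bound follows because
$\|\psi\|\le\|u\|\le8\eps\le1$ and $\|u'\|\le16\eps$ by \eqref{up}.
\end{proof}

\section{A Decay Lemma}\label{decaysec}

We begin with an inequality for functions whose frequencies lie in a few short
intervals. No separation between the intervals is assumed. We write
$\|\sigma\|$ for the total variation of a measure $\sigma$.

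\begin{lemma}\label{endpoint}
For every $N\ge1$ there is a constant $A_N$ with the following property. Let
$T\ge1$, let $\sigma$ be a complex measure carried by $N$ subintervals of
$[-2,2]$ of length at most $T^{-2}$, and let $g(t)=\int e^{ikt}\,d\sigma(k)$.
Then
\[
|g(0)|^2+|g'(0)|^2\le\frac{A_N}{T}
\left(\int_0^T|g(t)|^2\,dt+\|\sigma\|^2\right).
\]
\end{lemma}

\begin{proof}
Write $\widehat w(k)=\int e^{ikt}w(t)\,dt$, and let $C$ denote constants
depending only on $N$. Fix $\eta\in C_c^\infty(0,1/N)$ with $\eta\ge0$ and
$\int\eta=1$. Pick a point $k_j$ in the $j$th interval, and put
$w_j(t)=T^{-1}\eta(t/T)e^{-ik_jt}$. Then
\[
\|w_j\|_1=1,\qquad \|w_j\|_2+\|w_j'\|_2\le CT^{-1/2},
\]
and $|1-\widehat w_j(k)|\le\min(2,T|k-k_j|)$. As in the usual construction of
local units in Fourier analysis, define $w$ by
\[
1-\widehat w=\prod_{j=1}^N(1-\widehat w_j).
\]
On each of the $N$ intervals one factor has modulus at most $1/T$, so there
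$|1-\widehat w|\le2^{N-1}/T$. Expanding the product shows that $w$ is a signed
sum of $2^N-1$ convolutions, each of between $1$ and $N$ of the $w_j$. Hence
$w\in C_c^\infty(0,T)$, and $\|w\|_2+\|w'\|_2\le CT^{-1/2}$ by Young's
inequality. By Fubini's theorem and an integration by parts,
\begin{align*}
g(0)&=\int_0^T wg\,dt+\int(1-\widehat w)\,d\sigma,\\
g'(0)&=-\int_0^T w'g\,dt+\int ik\,(1-\widehat w)\,d\sigma .
\end{align*}
Both are therefore bounded by $CT^{-1/2}\|g\|_{L^2(0,T)}+CT^{-1}\|\sigma\|$.
\end{proof}

\begin{lemma}[Decay Lemma]\label{decay}
Suppose that $x\ge2L+2$ and that $E$ is covered by $N$ intervals of length at
most $4x^{-2}$. Then
\[
K(x)+|V(x)|\le\frac{C_N}{1+x},
\]
where $C_N$ depends only on $N$, and not on $\nu$, $L$, $\eps$ or $x$.
\end{lemma}

\begin{proof}
Fix $x$ and put $T=x/2$, so that $T\ge1$ and $x-T\ge L$. Let
\[
g(t)=\ip{u(x-t)}{\psi(x)}.
\]
By \eqref{up}, $g(t)=\int e^{ikt}\,d\sigma(k)$ for a measure $\sigma$ on
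$E\cup(-E)$ with $\|\sigma\|\le2\|p\|\,\|\psi(x)\|\le\|\psi(x)\|$. Since
$P^{-1}\ge I$, the definition of $M$ gives
\[
\int_0^T|g|^2\,dt+\|\sigma\|^2\le\ip{\psi(x)}{M(x)\psi(x)}=K(x).
\]
Now $g(0)=K(x)$ and $g'(0)=-\ip{u'(x)}{\psi(x)}$. So Lemma~\ref{endpoint},
with $A=A_{2N}$, yields
\[
K(x)^2+\ip{u'(x)}{\psi(x)}^2\le\frac AT\,K(x).
\]
It follows first that $K(x)\le A/T$, and then that
$|\ip{u'(x)}{\psi(x)}|\le A/T$. By \eqref{Vform},
$K(x)+|V(x)|\le(2A^2+5A)/T$. As $1/T\le3/(1+x)$, the lemma is proved.
\end{proof}

\section{The Construction}\label{construction}

We now choose $L$, $\nu$ and $\eps$, in this order. Replacing $h$ by
$\min(h,(1+x)^{1/4})$, we may assume that $h(x)\le(1+x)^{1/4}$. Fix $L\ge0$
such that $h\ge1$ on $[L,\infty)$. Since $h\to\infty$, there are numbers $x_n$,
$n\ge1$, with
\begin{equation}\label{xn}
x_1\ge2L+2,\qquad x_{n+1}\ge2x_n,\qquad
h\ge C_{2^n}\ \text{ on }[x_n,\infty).
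\end{equation}
Let $\nu$ be the distribution of
\[
1+\sum_{j=1}^\infty\omega_jx_j^{-2}\in[1,2],
\]
where the $\omega_j$ are independent and equal $0$ or $1$ with probability
$1/2$. Its support $E$ is the set of all such sums. The tails satisfy
\[
\sum_{j>n}x_j^{-2}\le\tfrac43x_{n+1}^{-2}<x_n^{-2}.
\]
So different sequences $(\omega_j)$ give different points, and $\nu$ has no
atoms. Also, $E$ is covered by $2^n$ intervals of length
$\frac43x_{n+1}^{-2}\le4^{-n}$, and thus has Lebesgue measure zero.

Finally, take $0<\eps\le\frac1{8(1+L)}$ with $640\,\eps^2\le(1+x_1)^{-1}$, and
let $V$ be the potential of Section~\ref{commutation}. We claim that
\begin{equation}\label{bound}
|V(x)|\le\frac{h(x)}{1+x}\qquad\text{for all }x\ge0.
\end{equation}
For $x<L$ we have $V=0$. For $L\le x\le x_1$ the claim follows from
\eqref{Vform} and the choice of $\eps$. For $x_n\le x\le x_{n+1}$ the Decay
Lemma applies with $N=2^n$, and \eqref{xn} gives
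\begin{equation}\label{Kbound}
K(x)+|V(x)|\le\frac{C_{2^n}}{1+x}\le\frac{h(x)}{1+x}.
\end{equation}

\section{Singular Continuous Spectrum}\label{sc}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of \eqref{bound}, it remains to find a nonzero vector whose spectral
measure is singular continuous and carried by $(0,\infty)$. Put
$(Ua)(x)=\ip{\psi(x)}{a}$, and extend $U$ linearly to the complex space
$L^2(\nu)$. By \eqref{bessel}, $U$ is a contraction into $L^2(0,\infty)$. By
Lemma~\ref{comm}, the function $Ua$ is $C^1$ and piecewise $C^2$, obeys
\eqref{bc}, and satisfies $(Ua)''=VUa-U\Lambda a\in L^2$. So $Ua$ lies in the
domain of $H_V$, and
\[
H_VU=U\Lambda .
\]
Consequently $(H_V-z)^{-1}U=U(\Lambda-z)^{-1}$ for nonreal $z$. A complex
measure on the line is determined by its Cauchy transform, so the spectral
projections satisfy $\chi_S(H_V)U=U\chi_S(\Lambda)$ for every Borel set $S$.

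Let $\Psi=U1$, where $1$ is the constant function. Then $\Psi\ne0$, because
$(\Psi(0),\Psi'(0))=\eps(\alpha,\beta)$. Its spectral measure satisfies
\[
\|\chi_S(H_V)\Psi\|_{L^2}^2=\|U\chi_S(\Lambda)1\|_{L^2}^2
\le\nu\{k:k^2\in S\}.
\]
This measure therefore has no atoms, and it is carried by the Lebesgue null set
$\{k^2:k\in E\}\subset[1,4]$.
\end{proof}

\section{Incompleteness of the Wave Operators}\label{iwo}

Since $M\ge I$ and $h(x)\le(1+x)^{1/4}$, the bound \eqref{Kbound} implies
\begin{equation}\label{psi0}
\|\psi(x)\|^2\le K(x)\to0\qquad\text{as }x\to\infty .
\end{equation}
Thus $\int_0^xV$ converges, and also $V\in L^{3/2}$. One could now finish as in
\cite{Kis}, by quoting the theorem of Christ and Kiselev \cite{CK} on wave
operators for such potentials. The explicit formulas allow us to use Cook's
elementary method instead.

\begin{proof}[Proof of Theorem~\ref{asin}]
For $\kappa\in(0,\infty)\setminus E$ consider the scalar function
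$y=\phi(\cdot,\kappa)$, and for $x\ge L$ put
\[
v=(\Lambda-\kappa^2)^{-1}(y'u-yu'),\qquad F=y-\ip{\psi}{v}.
\]
Then $v'=yu$, so that $F'=y'-Ky-\ip{\psi'}{v}$. By Lemma~\ref{comm},
\[
F''=-\kappa^2y-K'y-Ky'-\ip{\psi'}{u}y-V\ip{\psi}{v}+\ip{\psi}{\Lambda v}.
\]
The last term equals $\kappa^2\ip{\psi}{v}+Ky'-\ip{\psi}{u'}y$. Hence
$-F''+VF=\kappa^2F$.

Let $b\in C_c^\infty((0,\infty)\setminus E)$. With $Z$ standing for $y$, $v$ or
$F$, form the wave packets
\[
Z_t(x)=\int b(\kappa)e^{-it\kappa^2}Z(x,\kappa)\,d\kappa .
\]
Then $F_t=y_t-\ip{\psi}{v_t}$, with the pairing extended bilinearly, and
$y_t=e^{-itH_0}y_0$. As $E$ is a compact null set, the vectors $y_0$ obtained
in this way are dense in the absolutely continuous subspace of $H_0$.

We need two estimates. First, integrating by parts twice in $\kappa$ shows that
$y_t$, $v_t$, $F_t$ and $F_t'$ are $O(t^{-2})$, locally uniformly in $x$.
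Second, $|u(x,k)|+|u'(x,k)|\le6|p(k)|$ by \eqref{up}, and $|k^2-\kappa^2|$ is
bounded below for $k\in E$, $\kappa\in\operatorname{supp}b$. Applying
Plancherel's theorem for each fixed $k$ and then integrating against $\nu$, we
obtain
\begin{equation}\label{planch}
\int_L^\infty\|v_t(x)\|^2\,dx\le C\|b\|_\infty^2,
\end{equation}
where $C$ depends only on $E$ and $\operatorname{supp}b$.

Take a smooth function $\zeta$ equal to $0$ on $[0,L+1]$ and to $1$ on
$[L+2,\infty)$. Using the first estimate on bounded intervals, and
\eqref{psi0} with \eqref{planch} for large $x$, we see that
\begin{equation}\label{close}
\|\zeta F_t-y_t\|_{L^2}\to0\qquad\text{as }|t|\to\infty .
\end{equation}
The map $t\mapsto be^{-it\kappa^2}$ is $C^1$ in the supremum norm, so
\eqref{planch} also shows that $t\mapsto\zeta F_t$ is $C^1$ in $L^2$. By the
equation for $F$, the function $\zeta F_t$ lies in the domain of $H_V$, and
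\[
\frac{d}{dt}\,e^{itH_V}\zeta F_t
=-ie^{itH_V}\bigl(2\zeta'F_t'+\zeta''F_t\bigr).
\]
The right side has norm $O(t^{-2})$. Hence $e^{itH_V}\zeta F_t$ converges as
$t\to\pm\infty$, and by \eqref{close} so does $e^{itH_V}e^{-itH_0}y_0$. By
density, the wave operators exist.

On the range of $\Omega_\pm$, the operator $H_V$ is unitarily equivalent to the
absolutely continuous part of $H_0$. Since $V\to0$, the essential spectrum of
$H_V$ is $[0,\infty)$, and so its absolutely continuous spectrum is exactly
$[0,\infty)$. The vector $\Psi$ of Section~\ref{sc} is orthogonal to the range
of $\Omega_\pm$ and to every eigenvector, so asymptotic completeness fails.
\end{proof}

\section{Discussion}\label{disc}

The potential \eqref{def} is real analytic on $[L,\infty)$. If $\inf h>0$, for
instance if $h$ is continuous or monotone, we may take $L=0$ and require
$640\,\eps^2\le(1+x_1)^{-1}\inf h$ in Section~\ref{construction}. Both theorems
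then hold with a potential that is real analytic on the whole half-axis.

The constants $C_N$ given by our proof grow exponentially in $N$. This costs
nothing here, because $E$ can be made as thin as we like. It does mean that the
argument as written says nothing sharp about the Hausdorff dimension of the
singular continuous spectrum for power decaying potentials. For results on the
dimension under integral conditions on $V^2$, see \cite{DenKu}.

\end{document}
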